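\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}

\begin{document}

\title[Asymptotics of $A_k$-singularities]{Asymptotics of $A_k$-singularities on hypersurfaces of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k_n(d)$ be the largest $k$ such that a polynomial of degree at most $d$ in $n$ complex variables has a singular point of type $A_k$. We prove that $\kappa_n=\lim_{d\to+\infty}k_n(d)/d^n$ exists for every $n$. Sums of squares give lower bounds of order $2^{-n}$ for $\kappa_n$. We show that this order is too small by an exponential factor. Using a surface whose double curve has contact of order $7$ with a plane, we obtain the recursive inequality $\kappa_{n+2}\geq\frac{7}{24}\kappa_n$. It follows that $2^n\kappa_n\geq 1.98\,(7/6)^{n/2}$ for all $n\geq2$. For cubics the same construction gives $k_n(3)+1\geq\frac32\cdot4^{n/3}$.
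\end{abstract}

\maketitle
\specialsection*{Introduction}

A polynomial $F\in\C[x_1,\dots,x_n]$ has a singularity of type $A_k$ at the origin if it equals $z_1^{k+1}+z_2^2+\dots+z_n^2$ in suitable local analytic coordinates. For $d\geq3$, we write $k_n(d)$ for the largest $k$ such that this happens with $\deg F\leq d$. No condition is imposed on the other singular points of $F$. Finding $k_n(d)$ is a basic case of the problem of describing the singularities that occur on hypersurfaces of given degree. The Milnor number of $A_k$ is $k$, so B\'ezout's theorem gives
$$k_n(d)\leq(d-1)^n.$$
For hypersurfaces of large degree with isolated singularities, Varchenko's spectral bound \cite{Va} improves this by a factor of order $\sqrt n$.

In the other direction, the classical polynomial
$$(x_2-x_1^m)^2+\dots+(x_n-x_{n-1}^m)^2+x_n^{2m}$$
has degree $d=2m$ and a point of type $A_k$ with $k+1=2(d/2)^n$. Thus $k_n(d)$ has order $d^n$ for fixed $n$ (see also \cite[Section 5]{Sh}), and the question is to find the coefficient of $d^n$.

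This question has mostly been studied for plane curves, where the classical coefficient is $1/2$. Gusein-Zade and Nekhoroshev \cite{GN} reached $15/28$ and gave the upper bound $3/4$. Cassou-Nogu\`es and Luengo improved the construction, and Orevkov \cite{Or} reached $7/12$. We refer to \cite{GS,Sc} for this history and to \cite{Ko} for a recent account. Appending squares to Orevkov's curves gives the coefficient $\frac7{12}\,2^{2-n}$ in $n$ variables, and we know of no better one in the literature. Since each appended square costs a factor $2$, any one family of examples treated in this way improves the classical bound only by a factor independent of $n$.

We first show (Theorem \ref{limit}) that the coefficient is well defined in every dimension, that is, the limit
$$\kappa_n=\lim_{d\to+\infty}\frac{k_n(d)}{d^n}$$
exists. The proof extends to $n$ variables Orevkov's passage from one curve with a triangular Newton polygon to plane curves of large degree (see \cite{Or} and \cite[Proposition 1.3]{Sc}).

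Our main result is that the cost of a new variable can be kept below $2$ indefinitely. We replace the appended squares by polynomials that are singular along a smooth curve having high contact with a hyperplane. We call them \emph{relays}. A relay obtained by deforming the parametrization of a rational plane curve gives (Theorem \ref{main})
$$\kappa_{n+2}\geq\frac7{24}\,\kappa_n,$$
where two squares give only $\frac6{24}$. Consequently (Corollary \ref{bounds})
$$2^n\kappa_n\geq1.98\left(\frac76\right)^{n/2}\qquad(n\geq2).$$
For even $n$ we give explicit polynomials over $\Q$ whose projective hypersurfaces have only isolated singularities (Theorem \ref{explicit}). Another relay, the chordal cubic, gives (Theorem \ref{cubic})
$$k_n(3)+1\geq\frac32\cdot4^{n/3}.$$
We do not determine $\kappa_n$ or its exact exponential order, and we obtain no new bound for plane curves.
\smallskip

There are three sections. The first contains the local tools. In the second we define relays and build the one we need. The third derives the asymptotic results.

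\section{Recognition and substitution}

All germs are holomorphic germs at the origin, and local coordinates vanish at the origin.

\subsection{Normal coordinates}

Let $K\geq3$. Given local coordinates $(t,\zeta)=(t,\zeta_1,\dots,\zeta_{n-1})$, assign the weight $1/K$ to $t$ and the weight $1/2$ to each $\zeta_i$. We say that a germ $F$ is \emph{$K$-normal} in $(t,\zeta)$ if
$$F=q(\zeta)+c\,t^K+R(t,\zeta),$$
where $q$ is a nondegenerate quadratic form, $c\neq0$, and every monomial of $R$ has weight greater than $1$. The following criterion is standard.

\begin{lem}\label{normal}
Let $K\geq 3$.
\begin{enumerate}
\item A $K$-normal germ has type $A_{K-1}$.
\item Let $F(x_1,\dots,x_n)$ have type $A_{K-1}$. For some $i$, the Hessian of $F$ at $0$ in the variables other than $x_i$ is nondegenerate. For any such $i$, the germ $F$ is $K$-normal in coordinates of the form $t=x_i$, $\zeta_j=x_j-\gamma_j(x_i)$ $(j\neq i)$.
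\end{enumerate}
\end{lem}

\begin{proof}
We recall the splitting lemma \cite{AGV}. Suppose that $F(t,z)$ vanishes to order at least $2$ and has nondegenerate Hessian in $z$. Let $z=\gamma(t)$ be the solution of $\partial F/\partial z=0$, and put $\varphi(t)=F(t,\gamma(t))$. Then $F$ is equivalent to $\varphi(t)+\sum z_j^2$. So $F$ has type $A_{K-1}$ exactly when $\varphi$ has order $K$.

In (1), each series $\frac{\partial F}{\partial\zeta_j}(t,0)$ has order greater than $K/2$. The same is then true of $\gamma$, and $\varphi(t)=ct^K+O(t^{K+1})$.

In (2), the Hessian is a symmetric matrix of rank $n-1$, so it has a nonzero principal minor of that size. With $\gamma$ as above, Taylor's formula gives $F=\varphi(t)+\sum a_{jl}\zeta_j\zeta_l$, where $(a_{jl})$ is a symmetric matrix of germs, invertible at $0$. Since $\varphi$ has order $K$, this expression is $K$-normal.
\end{proof}

\begin{lem}\label{weights}
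Let $\Phi(\tau,\zeta)=q(\zeta)+c\tau^K+R(\tau,\zeta)$ be $K$-normal. Let $\zeta'$ be a further, possibly empty, set of variables. Let $h(t,\zeta,\zeta')$ be a germ such that
$$h\equiv b\,t^M \pmod{(t^{M+1},\zeta,\zeta')},\qquad b\neq0,\quad M\geq1.$$
Give $t$ the weight $1/(MK)$, and give the variables $\zeta,\zeta'$ the weight $1/2$. Then $\Phi(h,\zeta)$ equals $q(\zeta)+cb^Kt^{MK}$ up to monomials of weight greater than $1$.
\end{lem}

\begin{proof}
The monomial $t^M$ has weight $1/K$. Since $1/K<1/2$, every other monomial of $h$ has larger weight. Substituting $h$ for $\tau$ gives the result.
\end{proof}

\subsection{A triangular substitution}

For integers $m_1,\dots,m_r\geq2$, put $M=m_1\cdots m_r$ and define $\Theta=(z_1,\dots,z_{r-1},h):\C^r\to\C^r$ by
\begin{equation}\label{theta}
z_i=x_{i+1}-x_i^{m_i}\quad(1\leq i<r),\qquad h=x_r^{m_r}.
\end{equation}
The $i$-th component of $\Theta$ has degree $m_i$.

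\begin{lem}\label{subst}
Let $\gamma_1,\dots,\gamma_{r-1}$ be germs in one variable vanishing at $0$. Then $t=x_1$ and the functions $\zeta_i=z_i-\gamma_i(h)$ are local coordinates on $\C^r$, and
$$h\equiv t^M\pmod{(t^{M+1},\zeta)}.$$
\end{lem}

\begin{proof}
The functions $(t,z)$ are local coordinates and $dh(0)=0$. Hence $(t,\zeta)$ are local coordinates too. On the curve $z=0$ we have $h=t^M$, so $h=t^M+\sum g_iz_i$ for some germs $g_i$. These vanish at $0$, because $h-t^M$ has no linear part. Write $\gamma_i(h)=h\,\tilde\gamma_i(h)$ and substitute $z_i=\zeta_i+\gamma_i(h)$. We get
$$h\Big(1-\sum g_i\,\tilde\gamma_i(h)\Big)=t^M+\sum g_i\zeta_i .$$
The factor in parentheses equals $1$ at the origin, which proves the congruence.
\end{proof}

\begin{prop}\label{pull}
Let $\Phi(u_1,\dots,u_r)$ have type $A_{K-1}$ with $K\geq3$, and suppose that its Hessian in $u_1,\dots,u_{r-1}$ is nondegenerate. Then $\Phi\circ\Theta$ is $MK$-normal in coordinates $(t,\zeta)$ with $t=x_1$.
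\end{prop}

\begin{proof}
By Lemma \ref{normal}, $\Phi$ is $K$-normal in coordinates $u_r$, $u_i-\gamma_i(u_r)$ $(i<r)$. Their pull-backs under $\Theta$ are the functions $h$, $\zeta_i$ of Lemma \ref{subst}. Now apply Lemma \ref{weights}.
\end{proof}

\section{Construction}

Let $f\in\C[x_1,\dots,x_r,s]$. We call $f$ a \emph{relay of order $D$ with input $x_i$} if there are local coordinates $(x_i,\zeta_1,\dots,\zeta_r)$ on $\C^{r+1}$ with the following properties.
\begin{itemize}
\item We have $f=\sum a_{jl}\zeta_j\zeta_l$, where $(a_{jl})$ is a symmetric matrix of germs, invertible at $0$.
\item The restriction of $s$ to the smooth curve $\Gamma=\{\zeta=0\}$ has order $D$ at $0$.
\end{itemize}
The first property does not depend on the chosen generators $\zeta_1,\dots,\zeta_r$ of the ideal of $\Gamma$.

\begin{ex}\label{easy}
The square $(s-x^m)^2$ is a relay of order $m$ with input $x$. The product $(y-x^a)(s-y^b)$ is a relay of order $ab$ with input $x$.
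\end{ex}

Adding a relay to a polynomial with a point of type $A_k$ multiplies $k+1$ by the order of the relay.

\begin{prop}\label{glue}
Let $f(x_1,\dots,x_r,s)$ be a relay of order $D$ with input $x_1$. Let $H(s,y_2,\dots,y_n)$ be $K$-normal in coordinates $(s,\eta)$. Then
$$F=f(x_1,\dots,x_r,s)+H(s,y_2,\dots,y_n)$$
is $DK$-normal in coordinates on $\C^{r+n}$ whose first member is $x_1$.
\end{prop}

\begin{proof}
Put $t=x_1$. The functions $(x,s,\eta)$ are local coordinates on $\C^{r+n}$, hence so are $(t,\zeta,\eta)$. Give $t$ the weight $1/(DK)$ and the other coordinates the weight $1/2$. Up to monomials of weight greater than $1$, the polynomial $f$ equals the nondegenerate form $\sum a_{jl}(0)\zeta_j\zeta_l$.

By the definition of a relay, $s\equiv bt^D$ modulo $(t^{D+1},\zeta)$ with $b\neq0$. By Lemma \ref{weights}, $H$ equals $q(\eta)+c't^{DK}$ up to monomials of weight greater than $1$, with $q$ nondegenerate and $c'\neq0$. The sum is therefore $DK$-normal.
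\end{proof}

Relays can be pulled back by the map \eqref{theta}.

\begin{prop}\label{pullrelay}
If $f(u_1,\dots,u_r,s)$ is a relay of order $D$ with input $u_r$, then $f(\Theta(x),s)$ is a relay of order $DM$ with input $x_1$.
\end{prop}

\begin{proof}
The curve $\Gamma$ is a graph over the $u_r$-axis. Its ideal is thus generated by functions $u_i-\gamma_i(u_r)$ $(i<r)$ and $s-\gamma_r(u_r)$, where $\gamma_r$ has order $D$. Their pull-backs are
$$\zeta_i=z_i-\gamma_i(h)\quad(i<r),\qquad \zeta_r=s-\gamma_r(h).$$
By Lemma \ref{subst}, $(x_1,\zeta_1,\dots,\zeta_r)$ are local coordinates. The first property of a relay is obtained by pulling back the same property of $f$. On the curve $\zeta=0$ the function $h$ has order $M$, so $s=\gamma_r(h)$ has order $DM$.
\end{proof}

We now build a relay with $r=2$. Let $C$ be the affine conic
\begin{equation}\label{conic}
a^2=(6-14t)\,a-(12-72t+126t^2)
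\end{equation}
in the $(t,a)$-plane. Its equation can be written $(a-3+7t)^2=-3+30t-77t^2$. The right side has two simple roots, so $C$ is smooth. It has two points at infinity. At each of them $t$ and $a$ have simple poles, and $a/t$ takes one of the values $\lambda_\pm=-7\pm\sqrt{-77}$. Consider the functions
$$V=ta,\qquad U=t^2(a-2+5t)$$
on $C$.

\begin{lem}\label{identity}
Let $G(u,v)=-72u+12v^2+372uv-55v^3-972u^2+uv^2$. Then on $C$ we have
$$G(U,V)=1134\,t^7.$$
\end{lem}

\begin{proof}
Using \eqref{conic}, write each monomial as $\alpha(t)\,a+\beta(t)$:
$$
\begin{array}{c|l|l}
 & \alpha & \beta\\ \hline
U & t^2 & -2t^2+5t^3\\
V^2 & 6t^2-14t^3 & -12t^2+72t^3-126t^4\\
UV & 4t^3-9t^4 & -12t^3+72t^4-126t^5\\
V^3 & 24t^3-96t^4+70t^5 & -72t^3+600t^4-1764t^5+1764t^6\\
U^2 & 2t^4-4t^5 & -8t^4+52t^5-101t^6\\
UV^2 & 12t^4-38t^5 & -48t^4+396t^5-1152t^6+1134t^7
\end{array}
$$
Adding the rows with the coefficients $-72,\,12,\,372,\,-55,\,-972,\,1$ gives $\alpha=0$ and $\beta=1134t^7$.
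\end{proof}

The function $V$ has a double pole at both points at infinity, so $V:C\to\C$ is finite of degree $4$. Define
\begin{equation}\label{norm}
f(u,v,s)=\prod_{P\in V^{-1}(v)}\big(u-U(P)-s\,a(P)\big),
\end{equation}
where the points are counted with multiplicity. This is the characteristic polynomial of multiplication by $U+sa$ on the free $\Q[v,s]$-module $\Q[C][s]$. In particular $f\in\Q[u,v,s]$.

\begin{prop}\label{surface}
The polynomial $f$ has the following properties.
\begin{enumerate}
\item Every monomial $u^iv^js^l$ of $f$ satisfies $3i+2j+2l\leq12$.
\item It is a relay of order $7$ with input $v$.
\item The polynomial $f(u,v,0)$ has type $A_{13}$, and $\frac{\partial^2f}{\partial u^2}(0)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $P\in V^{-1}(v)$ and $v\to\infty$, we have $U(P)=O(|v|^{3/2})$ and $a(P)=O(|v|^{1/2})$. Up to sign, the coefficient of $u^is^l$ in \eqref{norm} is a sum of products of $4-i-l$ values of $U$ and $l$ values of $a$. Its degree $j$ in $v$ therefore satisfies $2j\leq3(4-i-l)+l$, as required.

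(2) The function $V$ has four distinct zeros. Two of them are the points $P_\pm$ where $t=0$ and $a=3\pm\sqrt{-3}$. At the other two we have $a=0$ and $t=(6\pm\sqrt{-6})/21$, so that $U=t^2(5t-2)\neq0$. Since $\deg V=4$, the function $V$ is a local coordinate at each of the four points. Let $U_\pm(v)$ and $a_\pm(v)$ be the expansions of $U$ and $a$ at $P_\pm$ in this coordinate. Near the origin,
\begin{equation}\label{factor}
f=\varepsilon\,f_+f_-,\qquad f_\pm=u-U_\pm(v)-s\,a_\pm(v),
\end{equation}
where $\varepsilon$ is a unit and $U_\pm(0)=0$.

Since $t=V/a$, Lemma \ref{identity} gives
$$G(U_+(v),v)-G(U_-(v),v)=1134\,v^7\big(a_+(v)^{-7}-a_-(v)^{-7}\big).$$
The ratio $a_+(0)/a_-(0)=(1+\sqrt{-3})/2$ is a primitive sixth root of unity, so its seventh power is not $1$. Hence the right side has order exactly $7$. The left side is $U_+-U_-$ times a unit, because $\frac{\partial G}{\partial u}(0)=-72$. So $U_+-U_-$ has order $7$.

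As $a_+(0)\neq a_-(0)$, the functions $(v,f_+,f_-)$ are local coordinates. Thus \eqref{factor} gives the first property of a relay. On the curve $f_+=f_-=0$ we have
$$s=-\frac{U_+(v)-U_-(v)}{a_+(v)-a_-(v)},$$
which has order $7$.

(3) Put $\zeta=u-\frac12(U_++U_-)$. By \eqref{factor}, $f(u,v,0)$ is a unit times $\zeta^2-\frac14(U_+-U_-)^2$. It is therefore $14$-normal in $(v,\zeta)$, and both claims follow.
\end{proof}

\begin{rem}
The plane curve $f(u,v,0)=0$ yields Orevkov's constant $14/(4\cdot6)=7/12$, and we claim no novelty for a curve with these invariants. The recursion below needs the whole surface $f=0$, which is singular along a curve.
\end{rem}

\section{Asymptotics of $k_n(d)$}

\subsection{Asymptotic behaviour}

Let $w_1,\dots,w_n$ be positive real numbers. We say that a polynomial has \emph{$w$-degree at most $1$} if each of its monomials $u_1^{e_1}\cdots u_n^{e_n}$ satisfies $\sum w_ie_i\leq1$. Note that $k_n(d)\geq2$ for $d\geq3$.

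\begin{thm}\label{limit}
For every $n\geq1$, the limit $\kappa_n=\lim_{d\to+\infty}k_n(d)/d^n$ exists. It is given by
$$\kappa_n=\sup\;(k+1)\,w_1\cdots w_n,$$
where the supremum is over all $k\geq2$ and all positive weights $w$ such that some polynomial of $w$-degree at most $1$ has type $A_k$. In particular,
$$k_n(d)+1\leq\kappa_nd^n\qquad\text{for all } d\geq3.$$
\end{thm}

\begin{proof}
Let $\sigma$ be the supremum. Taking all weights equal to $1/d$ gives $k_n(d)+1\leq\sigma d^n$.

Conversely, let $\Phi$ have $w$-degree at most $1$ and type $A_k$ with $k\geq2$. By Lemma \ref{normal}, after renumbering the variables we may assume that its Hessian in $u_1,\dots,u_{n-1}$ is nondegenerate. For large $d$, all the integers $m_i=\lfloor w_id\rfloor$ are at least $2$. For the corresponding map $\Theta$, the polynomial $\Phi\circ\Theta$ has degree at most $d$. Proposition \ref{pull} and Lemma \ref{normal} give
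$$k_n(d)+1\geq(k+1)\prod_{i=1}^n\lfloor w_id\rfloor .$$
Hence $\liminf k_n(d)/d^n\geq\sigma$. B\'ezout's bound now shows that $\sigma\leq1$, and the two inequalities prove the theorem.
\end{proof}

\subsection{Estimates of $\kappa_n$}

Clearly $\kappa_1=1$. Proposition \ref{glue}, applied to the square in Example \ref{easy}, gives the classical inequality $\kappa_{n+1}\geq\kappa_n/2$. The relay \eqref{norm} does better.

\begin{thm}\label{main}
For $n\geq1$ and $d\geq12$,
$$k_{n+2}(d)+1\;\geq\;7\left\lfloor\frac d4\right\rfloor\left\lfloor\frac d6\right\rfloor\big(k_n(d)+1\big).$$
Consequently
$$\kappa_{n+2}\geq\frac7{24}\,\kappa_n.$$
\end{thm}

\begin{proof}
Put $m_1=\lfloor d/4\rfloor$ and $m_2=\lfloor d/6\rfloor$. Both are at least $2$. By Propositions \ref{surface}(2) and \ref{pullrelay}, the polynomial
$$g(x_1,x_2,s)=f(x_2-x_1^{m_1},\,x_2^{m_2},\,s)$$
is a relay of order $7m_1m_2$ with input $x_1$. A monomial $u^iv^js^l$ of $f$ contributes terms of degree at most
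$$im_1+jm_2+l\leq\frac d{12}(3i+2j+2l)\leq d,$$
by Proposition \ref{surface}(1). So $\deg g\leq d$.

Let $H$ be a polynomial of degree at most $d$ in $n$ variables, of type $A_{K-1}$ with $K=k_n(d)+1$. By Lemma \ref{normal}, we can name one of its variables $s$ so that $H$ is $K$-normal in coordinates $(s,\eta)$. The polynomial $g+H$ has $n+2$ variables and degree at most $d$. By Proposition \ref{glue} it is $7m_1m_2K$-normal, which proves the first inequality. Dividing by $d^{n+2}$ and letting $d\to+\infty$ gives the second.
\end{proof}

\begin{cor}\label{bounds}
We have
$$\kappa_n\geq2\left(\frac7{24}\right)^{n/2}\quad(n\text{ even}),\qquad
\kappa_n\geq\frac5{16}\left(\frac7{24}\right)^{(n-3)/2}\quad(n\geq3\text{ odd}).$$
In particular $2^n\kappa_n\geq1.98\,(7/6)^{n/2}$ for all $n\geq2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{limit} to $f(u,v,0)$ with the weights $(1/4,1/6)$. This gives $\kappa_2\geq7/12$. Kato and Naruki \cite{KN} showed that there is a quartic surface in $\C P^3$ with a point of type $A_{19}$. So Theorem \ref{limit} also gives $\kappa_3\geq20/4^3=5/16$. Both bounds follow by induction from Theorem \ref{main}. The last statement holds because $\frac5{16}(\frac{24}7)^{3/2}>1.98$.
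\end{proof}

The quartic of \cite{KN} affects only the constant. Starting from $\kappa_1=1$ gives $\kappa_n\geq(7/24)^{(n-1)/2}$ for odd $n$. Table 1 compares the lower bounds in small dimension.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
$n$ & sum of squares & \cite{Or} with squares appended & Corollary \ref{bounds}\\ \hline
$2$ & $0.5000$ & $0.5833$ & $7/12\approx0.5833$\\ \hline
$3$ & $0.2500$ & $0.2917$ & $5/16=0.3125$\\ \hline
$4$ & $0.1250$ & $0.1458$ & $49/288\approx0.1701$\\ \hline
$5$ & $0.0625$ & $0.0729$ & $35/384\approx0.0911$\\ \hline
$6$ & $0.0313$ & $0.0365$ & $343/6912\approx0.0496$\\ \hline
$7$ & $0.0156$ & $0.0182$ & $245/9216\approx0.0266$\\ \hline
\end{tabular}
\medskip

{\sc Table 1.}
\end{center}
\medskip

In even dimension the examples can be written down, and they have only isolated singularities.

\begin{thm}\label{explicit}
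Let $l,m\geq1$, $n=2l$ and $d=12m$. With $f$ as in \eqref{norm} and $x_{l+1}=0$, put
$$F=\sum_{j=1}^{l}f\big(y_j-x_j^{3m},\;y_j^{2m},\;x_{j+1}\big)\in\Q[x_1,y_1,\dots,x_l,y_l].$$
Then $F$ has degree $d$ and has type $A_k$ at the origin, where
$$k+1=2\,(42m^2)^l=2\left(\frac76\right)^{n/2}\left(\frac d2\right)^n.$$
The closure of $\{F=0\}$ in $\C P^n$ has only isolated singularities.
\end{thm}

\begin{proof}
By Propositions \ref{surface}(3) and \ref{pull}, the last summand is $84m^2$-normal in coordinates whose first member is $x_l$. For $j<l$, the $j$-th summand is a relay of order $42m^2$ with input $x_j$, in which $x_{j+1}$ plays the role of $s$. Applying Proposition \ref{glue} for $j=l-1,\dots,1$ gives the value of $k$.

Near a point at infinity of $C$ we have $U\sim(\lambda_\pm+5)t^3$ and $V\sim\lambda_\pm t^2$. So the sum of the terms $u^iv^j$ of $f(u,v,0)$ with $3i+2j=12$ is
$$(u^2-c_+v^3)(u^2-c_-v^3),\qquad
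c_\pm=\frac{(\lambda_\pm+5)^2}{\lambda_\pm^3}=-\frac{73\pm4\sqrt{-77}}{1274\pm70\sqrt{-77}}.$$
The numbers $c_\pm$ are nonzero. They are distinct because $73\cdot70\neq4\cdot1274$. Monomials of $f$ involving $s$ contribute to $F$ only in degrees below $12m$, since $s$ is replaced by a variable of degree $1<2m$. Hence the leading form of $F$ is
$$\sum_{j=1}^l\big(x_j^{6m}-c_+y_j^{6m}\big)\big(x_j^{6m}-c_-y_j^{6m}\big).$$
This is a sum of squarefree binary forms in disjoint variables, so its only critical point is the origin. The singular locus of the projective hypersurface therefore misses the hyperplane at infinity, and so it is finite.
\end{proof}

\subsection{The case of cubics}

For $d=3$, the product $(y-x^2)(s-y)$ of Example \ref{easy} doubles $k+1$ at the cost of two variables. This gives growth of order $2^{n/2}$. The secant variety of the rational normal quartic, called the chordal cubic, is a more efficient relay.

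\begin{thm}\label{cubic}
For all $n\geq1$ we have $k_{n+3}(3)+1\geq4\,(k_n(3)+1)$, and
$$k_n(3)+1\geq\frac32\cdot4^{n/3}.$$
\end{thm}

\begin{proof}
The determinant
$$\det\begin{pmatrix}1&x&y\\x&y&z\\y&z&s\end{pmatrix}=(y-x^2)(s-y^2)-(z-xy)^2$$
has degree $3$. The functions $x$, $y-x^2$, $z-xy$, $s-y^2$ are local coordinates, and the determinant is a nondegenerate quadratic form in the last three. On their common zero curve we have $s=x^4$. So the determinant is a relay of order $4$ with input $x$. The first inequality follows from Lemma \ref{normal} and Proposition \ref{glue}.

It remains to check the second inequality for $n=1,2,3$. The cubics
$$x^3,\qquad y(y-x^2),\qquad (y-x^2)(s-y)+s^3$$
have $k+1=3,\,4,\,6$ respectively, which suffices.
\end{proof}

For $n=4$ this gives a cubic threefold with a point of type $A_{11}$. Such perturbations of the chordal cubic are familiar from the moduli theory of cubic threefolds (see \cite{Al}).
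\bigskip

{\bf Concluding remarks.}
\medskip

{\bf 1.} At real points the factors $f_\pm$ in \eqref{factor} are complex conjugate, and so are the two factors of $\varepsilon$. Thus $f\geq0$ near the origin of $\R^3$. The polynomial $F$ of Theorem \ref{explicit} is then nonnegative near the origin of $\R^n$. By the real splitting lemma it has a strict local minimum there, with \L ojasiewicz exponent $2(7/6)^{n/2}(d/2)^n$. The general upper bound for this exponent is $(d-1)^n+1$, by \cite{Gw}.
\medskip

{\bf 2.} Our results give
$$0.54<\sqrt{7/24}\leq\liminf_{n\to+\infty}\kappa_n^{1/n}\leq\limsup_{n\to+\infty}\kappa_n^{1/n}\leq1.$$
We do not know whether $\kappa_n$ decays exponentially. Suppose that a relay of order $D$ has $w$-degree at most $1$ for positive weights $w_1,\dots,w_r$ of the $u_i$ and some positive weight of $s$. The proof of Theorem \ref{main} then gives $\kappa_{n+r}\geq Dw_1\cdots w_r\,\kappa_n$. So a single relay with $Dw_1\cdots w_r>(7/24)^{r/2}$ would raise the lower bound above.

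\end{document}
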